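\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage{enumitem}\setlist{noitemsep,topsep=3pt}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{Assump}{Standing Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\lk}{lk}

\title{A Short Construction of the JSJ Tree of Cylinders\\ of a Right-Angled Coxeter Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edletzberger described the JSJ tree of cylinders of a one-ended, two-dimensional right-angled Coxeter group in terms of its defining graph. We give a short direct proof of this description and of her criterion for two-ended edge stabilizers. The proof uses neither the hyperbolic case, due to Dani and Thomas, nor the existence and structure theorems of JSJ theory. We split the graph along its uncrossed cuts and show by one induction that every piece which can be split further is a polygon. The argument works in every dimension.
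\end{abstract}

\noindent{\it Keywords:} Right-angled Coxeter group, JSJ decomposition, Tree of cylinders, Tutte decomposition

\section{Introduction}

We give a short proof that the JSJ tree of cylinders of a right-angled Coxeter group (RACG) is visible in its defining graph $\Gamma$. For triangle-free $\Gamma$ this is the main theorem of Edletzberger \cite[Theorems 1.1 and 3.29]{Edl}. Triangles cause no difficulty in our argument, so we allow them.

A \emph{cut} is a set of vertices that separates $\Gamma$ and generates a two-ended group. It is \emph{uncrossed} if no cut separates two of its vertices. The unique non-adjacent pair in an uncrossed cut is a \emph{hinge}, and $C(p)$ denotes a hinge $p$ together with its common neighbors. A \emph{block} is a maximal set of vertices that no uncrossed cut separates.

\begin{thm}[cf.\ Theorem \ref{general}]\label{intro1}
Let $W_\Gamma$ be a one-ended RACG that splits over a two-ended subgroup, where $\Gamma$ is not the join of a possibly empty clique and a cycle. Its JSJ graph of cylinders has
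\begin{itemize}
\item a cylinder vertex with group $W_{C(p)}$ for each hinge $p$;
\item a non-cylinder vertex with group $W_U$ for each block $U$, except for the blocks that contain only one hinge $p$ and lie in $C(p)$;
\item an edge with group $W_{U\cap C(p)}$ between two such vertices whenever $p\subseteq U$.
\end{itemize}
Whether a block is hanging or rigid is determined by the edges and hinges it contains.
\end{thm}

In dimension two we identify the blocks with the vertex sets listed in \cite{Edl}.

\begin{thm}[cf.\ Theorem \ref{twodim}]\label{intro2}
If $\Gamma$ is moreover triangle-free, the non-cylinder vertices are those given by the conditions \textup{(A1)--(A3)}, \textup{(A*)} and \textup{(B1)--(B3)} of \cite{Edl}. All edge groups are two-ended if and only if no hinge $p$ has two common neighbors joined by a path in $\Gamma-p$.
\end{thm}

This recovers Theorems 1.1, 1.2 and 3.29 of \cite{Edl}. The wording of the last of these needs two small corrections, which are explained with examples in Remark \ref{corrections}. We do not revisit the applications to quasi-isometries in \cite[Section 4]{Edl}.

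\subsection{Background}

Bowditch \cite{Bow} built a JSJ tree for hyperbolic groups from the local cut points of the boundary. Dani and Thomas \cite{DT} computed it for a class of two-dimensional hyperbolic RACGs by comparing separation in $\Gamma$, in the Davis complex and in the boundary. The conditions (A1)--(A3) and (B1)--(B3) originate there. Edletzberger \cite{Edl} added cut triples and removed hyperbolicity. Her proof transfers the description of the hanging and rigid vertices from \cite{DT} by means of general JSJ theory \cite{FP,GL17}. The later accounts \cite{CE,Cas} quote her theorem, and we know of no other proof. Both \cite{DT} and \cite{Edl} leave higher dimensions open.

Several of our ingredients come from earlier work. Lemma \ref{elliptic} is the fixed-subtree argument of Mihalik and Tschantz \cite{MT}. Lemma \ref{comm} is a special case of known facts on parabolic subgroups, see Paris \cite{Par}, and its use for cylinder vertices follows \cite{Edl}. The closest precedent for Propositions \ref{jsj} and \ref{flexible} is Mihalik's JSJ decomposition of Coxeter groups over virtually abelian subgroups \cite{Mih}. He also splits along non-crossing separators, and finds that the flexible vertex groups are given by loops or unions of paths, up to a virtually abelian factor. Torsos are borrowed from Tutte's decomposition of $2$-connected graphs \cite{Tut} and its description by uncrossed separations \cite{CuE,CK}. For cut pairs, Proposition \ref{flexible} is the analogue of Tutte's dichotomy between cycles and $3$-connected torsos.

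None of these results is assumed below. We use Bass--Serre theory \cite{Ser}, the facts stated in Section \ref{prelim}, reflection groups of right-angled hyperbolic polygons, and Menger's theorem.

\subsection{Outline}

Section \ref{prelim} fixes the terminology. Section \ref{construction} proves Theorem \ref{intro1}. Its main step is Proposition \ref{flexible}, which replaces both the boundary analysis and the JSJ structure theorem. Section \ref{dimtwo} translates the result into the language of \cite{Edl}.

\section{Preliminaries}\label{prelim}

\subsection{RACGs}

Let $\Gamma$ be a finite simplicial graph with vertex set $S$. The RACG $W=W_\Gamma$ is generated by $S$, subject to the relations that the generators are involutions and that adjacent generators commute. For $U\subseteq S$, the subgroup $W_U=\langle U\rangle$ is the RACG on the induced subgraph, and $W_U\cap W_V=W_{U\cap V}$ \cite[Theorem 4.1.6]{Dav}. Killing the other generators retracts $W$ onto $W_U$.

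The group $W_Z$ is finite exactly when $Z$ is a clique, where we allow the empty clique. It is two-ended exactly when $Z=F\cup\{a,b\}$ with $a,b$ non-adjacent and $F$ a clique of common neighbors of $a$ and $b$ \cite[Theorem 8.7.3]{Dav}. We then call $Z$ \emph{two-ended}, with \emph{poles} $a,b$ and \emph{center} $F$. The poles are the only non-adjacent pair in $Z$.

\begin{defin}
A set $Z\subseteq S$ \emph{separates} $U\subseteq S$ if $U\setminus Z$ meets at least two components of $\Gamma-Z$. A \emph{cut} is a two-ended set that separates $\Gamma$. A set is \emph{inseparable} if no cut separates it. A cut $Z'$ \emph{crosses} a cut $Z$ if it separates $Z$, or equivalently the poles of $Z$. So the \emph{uncrossed} cuts are the inseparable ones.

A \emph{hinge} is the pair of poles of an uncrossed cut. For a hinge $p=\{a,b\}$ put $C(p)=p\cup(\lk(a)\cap\lk(b))$.
\end{defin}

\begin{defin}
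A \emph{block} is a maximal subset $U\subseteq S$ that is separated by no uncrossed cut. Its \emph{torso} $H$ is the subgraph induced on $U$, with an additional edge for each hinge contained in $U$. The block is
\begin{itemize}
\item \emph{large} if it contains two hinges, or a hinge $p$ with $U\not\subseteq C(p)$;
\item a \emph{polygon with center $F\subseteq U$} if each vertex of $F$ is adjacent in $\Gamma$ to all other vertices of $U$, and $H-F$ is a cycle.
\end{itemize}
The \emph{length} of a polygon is that of its cycle. A \emph{diagonal} is a pair of non-consecutive vertices of the cycle.
\end{defin}

\begin{Assump}\label{SA1}
The graph $\Gamma$ has no separating clique, has a cut, and is not the join of a clique and a cycle.
\end{Assump}

By \cite[Theorem 8.7.2]{Dav}, $W$ is one-ended exactly when $\Gamma$ is incomplete and has no separating clique. Together with Lemma \ref{elliptic} for $U=S$, whose proof uses only the absence of separating cliques, this shows that Standing Assumption \ref{SA1} is the hypothesis of Theorem \ref{intro1}.

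\subsection{Trees of cylinders}

We consider actions of $W$ on trees without inversions and with two-ended edge stabilizers. A subgroup is \emph{universally elliptic} if it fixes a point in every such tree, and a tree is universally elliptic if its edge stabilizers are. A \emph{JSJ tree} is a universally elliptic tree whose vertex stabilizers fix a point in every universally elliptic tree.

The edges of a tree $T$ whose stabilizers lie in a given commensurability class form a subtree, called a \emph{cylinder}. The \emph{tree of cylinders} $T_c$ has one vertex for each cylinder and one for each vertex of $T$ that lies in at least two cylinders. Its edges are given by incidence. Minimal trees with the same elliptic subgroups have equivariantly isomorphic trees of cylinders \cite[Theorem 1]{GL11}. So the \emph{JSJ tree of cylinders} can be computed from any one minimal JSJ tree. Its quotient graph of groups is the \emph{JSJ graph of cylinders} $\Lambda_c$.

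A non-cylinder vertex is \emph{hanging} if its group maps with finite kernel onto the fundamental group of a compact hyperbolic $2$-orbifold, with every incident edge group mapping into a boundary subgroup. It is \emph{rigid} if it is not hanging, and its group is not two-ended and does not split over a two-ended subgroup relative to the incident edge groups.

\section{JSJ trees of cylinders of RACGs}\label{construction}

Let $\Gamma$ satisfy Standing Assumption \ref{SA1}. We first construct a JSJ tree.

\begin{lem}\label{elliptic}
If $W_U$ fixes no point in a $W$-tree with two-ended edge stabilizers, then $U$ is separated by a cut $Z$ such that $W_Z$ fixes an edge. Moreover, $W_U$ is universally elliptic if and only if $U$ is inseparable.
\end{lem}

\begin{proof}
Every generator fixes a non-empty subtree. By Helly's property, two generators $s,t\in U$ have disjoint fixed subtrees. Let $e$ be an edge on the shortest path between these, and let $Z$ be the set of generators fixing $e$. The fixed subtree of any other generator lies on one side of $e$. Adjacent generators have a common fixed point, so $Z$ separates $s$ from $t$. Hence $Z$ is not a clique. So $W_Z$ is an infinite subgroup of a two-ended group, and $Z$ is a cut.

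Conversely, a cut $Z$ separating $s,t\in U$ gives an amalgam over $W_Z$ in which $st$ is hyperbolic.
\end{proof}

\begin{lem}\label{crossing}
Let $Z$ be a cut with poles $a,b$ and center $F$.
\begin{enumerate}[label=(\alph*)]
\item Every component of $\Gamma-Z$ is adjacent to both $a$ and $b$.
\item If $Z'$ crosses $Z$, then $Z'$ has center $F$, and $\Gamma-Z$ has exactly two components, each containing a pole of $Z'$. In particular $Z$ crosses $Z'$, and both components are adjacent to every vertex of $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because the cliques $F\cup\{a\}$ and $F\cup\{b\}$ do not separate $\Gamma$. In (b), $Z'$ separates $a$ from $b$, so it contains $F$ and, by (a), meets every component of $\Gamma-Z$. Vertices in different components are non-adjacent, and $Z'$ has only one non-adjacent pair. So there are two components, and each meets $Z'$ in a pole only. The rest of $Z'$ lies in $Z\setminus\{a,b\}=F$.
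\end{proof}

A \emph{tree-decomposition} of $\Gamma$ is a finite tree $D$ with a subset of $S$, its \emph{bag}, at every vertex, such that each edge of $\Gamma$ lies in a bag and the bags containing a given $s\in S$ form a non-empty subtree. The \emph{label} of an edge of $D$ is the intersection of its two bags. It separates any two vertices outside it that lie in bags on opposite sides of that edge. Comparing presentations shows that the bags and labels generate a tree of groups with fundamental group $W$. Its Bass--Serre tree contains $D$ as a strict fundamental domain.

\begin{prop}\label{jsj}
There is a tree-decomposition $D$ whose bags are the blocks, each occurring once, and whose labels are uncrossed cuts. Its Bass--Serre tree $T$ is a minimal JSJ tree.
\end{prop}

\begin{proof}
Start with the single bag $S$. Suppose an uncrossed cut $Z$ separates a bag $U$. Distribute the components of $\Gamma-Z$ to write $S=S_1\cup S_2$ with $S_1\cap S_2=Z$ and with $U$ in neither $S_i$. Replace $U$ by two adjacent bags $U\cap S_1$ and $U\cap S_2$. Every old label at $U$ is inseparable, so it lies in one of the new bags, and we reattach its edge there. The result is a tree-decomposition. The new label $U\cap Z$ separates $\Gamma$, so it is not a clique. It therefore contains the poles of $Z$ and is an uncrossed cut.

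Each step replaces a bag by two smaller ones, so the process stops. Then every bag lies in a block. Every block also lies in a bag, since each step preserves this property. Now contract edges for which one bag contains the other, for as long as possible. Afterwards no bag contains another, so the bags are the blocks and $T$ is minimal.

By Lemma \ref{elliptic}, $T$ is universally elliptic. Suppose the group of a block $U$ fixes no point in some universally elliptic tree. The same lemma gives a cut $Z$ separating $U$ with $W_Z$ universally elliptic. Then $Z$ is uncrossed, a contradiction.
\end{proof}

We fix $D\subseteq T$ and identify the blocks with the vertices of $D$.

\begin{lem}\label{torso}
Let $U$ be a block with torso $H$. For a component $M$ of $\Gamma-U$, let $N(M)$ be its set of neighbors in $U$.
\begin{enumerate}[label=(\alph*)]
\item Each $N(M)$ lies in a label at $U$. In particular it contains at most one hinge.
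\item Each hinge $p\subseteq U$ lies in some $N(M)$, and so is the pair of poles of a label at $U$.
\item For $X\subseteq U$, two vertices of $U\setminus X$ are connected in $\Gamma-X$ if and only if they are connected in $H-X$. In particular, no clique of $\Gamma$ separates $H$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The bags meeting $M$ form a subtree of $D$ that avoids $U$, so they lie beyond a single edge at $U$. The label of that edge contains $N(M)$.

(b) Let $Z$ be an uncrossed cut with poles $p$. Some component of $\Gamma-Z$ misses $U$. By Lemma \ref{crossing}(a), the component $M$ of $\Gamma-U$ containing it has $p\subseteq N(M)$.

(c) Labels at $U$ are cliques of $H$. So by (a), an excursion of a path outside $U$ can be deleted or replaced by an edge of $H$. By (b), a hinge can be replaced by such an excursion.
\end{proof}

\subsection{Cylinder vertices}\label{cyl}

\begin{lem}\label{comm}
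Let $p,q$ be hinges and $g\in W$. Then $gW_qg^{-1}$ is commensurable with $W_p$ if and only if $p=q$ and $g\in W_{C(p)}$.
\end{lem}

\begin{proof}
The group $W_{C(p)}$ normalizes $W_p$. If $p\neq q$, the retraction onto $W_p$ maps $gW_qg^{-1}$ to a finite group, so $gW_qg^{-1}\cap W_p$ is finite.

Let $g$ commensurate $W_p$, where $p=\{a,b\}$, and put $P=S\setminus p$. In the tree of the amalgam $W=W_{P\cup\{a\}}*_{W_P}W_{P\cup\{b\}}$, the $W_p$-translates of the base edge form the axis of $ab$, and $g$ preserves this line. After multiplying $g$ by an element of $W_p$, we may assume that it fixes the base edge and hence the whole line. Then
\[ g\in (W_P\cap aW_Pa)\cap(W_P\cap bW_Pb)=W_{\lk(a)}\cap W_{\lk(b)}\subseteq W_{C(p)}. \]
The equality follows from normal forms in $W_{P\cup\{a\}}=W_P*_{W_{\lk(a)}}(W_{\lk(a)}\times\langle a\rangle)$, and likewise for $b$.
\end{proof}

Every hinge $p$ lies in a block, so by Lemma \ref{torso}(b) it is the pair of poles of a label. Let $Y_p$ be the cylinder of $T$ given by the commensurability class of $W_p$. Every edge of $T$ has a translate in $D$. So by Lemma \ref{comm}, the cylinders $Y_p$ represent each orbit of cylinders exactly once, and the stabilizer of $Y_p$ is $W_{C(p)}$.

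\subsection{Non-cylinder vertices}\label{noncyl}

The edges of $T$ at a block $U$ are the $W_U$-translates of the edges of $D$ at $U$. By Lemma \ref{torso}(b), the cylinders through $U$ are therefore
\begin{equation}\label{star}
gY_p\qquad\text{with } g\in W_U \text{ and } p\subseteq U \text{ a hinge}.
\end{equation}
So $U$ is a vertex of $T_c$ if and only if it is large. It remains to find its type.

\begin{prop}\label{flexible}
If a block $U$ is separated by a cut with center $F$, then $U$ is a polygon with center $F$ and length at least $4$. The cuts separating $U$ are exactly the sets $F\cup d$ with $d$ a diagonal.
\end{prop}

\begin{proof}
We first show that every cut $Z$ separating $U$ lies in $U$. Such a cut is crossed. By Lemma \ref{crossing}, $\Gamma-Z$ has two components, both meeting $U$ and both adjacent to every vertex of $Z$. Suppose $z\in Z$ lies in a component $M$ of $\Gamma-U$. Walking from $z$ into either component of $\Gamma-Z$ until we first meet $U$, we find a vertex of $N(M)$ in that component. So $Z$ separates $N(M)$. This contradicts Lemma \ref{torso}(a), since labels are inseparable.

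Call $\{a,b\}$ \emph{good} if $Z=F\cup\{a,b\}$ is a cut with center $F$ that separates $U$. Such a $Z$ is crossed by a cut $F\cup\{x,y\}$. That cut separates $a,b\in U$, so $\{x,y\}$ is good as well. Lemmas \ref{crossing} and \ref{torso}(c) give the following in the torso $H$:
\begin{itemize}
\item[$(\dagger)$] $a$ and $b$ are non-adjacent, and $H-Z$ has exactly two components, one containing $x$ and the other $y$.
\end{itemize}
We claim that for each component $K$ of $H-Z$, the set $K\cup\{a,b\}$ induces a path from $a$ to $b$ in $H$, each vertex of which is adjacent in $\Gamma$ to all of $F$.

We use induction on $|K|$, over all good pairs. Say $x\in K$, and let $L$ be a component of $K-x$, if there is one. Since $F\cup\{x,y\}$ separates $a$ from $b$, the set $L$ is not adjacent to both. Suppose it is not adjacent to $b$. Then $F\cup\{a,x\}$ separates $L$ from $b$, so it is not a clique of $\Gamma$, and $\{a,x\}$ is good. By induction, $L\cup\{a,x\}$ is a path from $a$ to $x$ of the required kind. By $(\dagger)$ for $\{a,x\}$, there is no second such $L$, and $ax$ is not an edge. The same holds with $a$ and $b$ exchanged. Finally, $K$ is adjacent to both $a$ and $b$, since no clique of $\Gamma$ separates $H$. So $x$ is joined to each of $a,b$ either by an edge or by one such path, and not by both. This proves the claim.

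The two paths given by a good pair make $H-F$ a cycle of length at least $4$. In particular $F$ is the set of vertices adjacent to all others in $H$, so every cut separating $U$ has this same center. The last assertion now follows from Lemma \ref{torso}(c).
\end{proof}

If $D$ were a point, then $S$ would be a block with torso $\Gamma$, and Proposition \ref{flexible} would contradict Standing Assumption \ref{SA1}. Hence \emph{every block contains a label, and so a hinge}.

\begin{lem}\label{hanging}
Let $U$ be a polygon with center $F$ that is not two-ended. Then $U\cap C(p)=F\cup p$ for every hinge $p\subseteq U$. The block $U$ is large and hanging, and $W_U$ is virtually free.
\end{lem}

\begin{proof}
Suppose the cycle has $n$ edges, of which $v\geq1$ are hinges. As $U$ is not two-ended, $(n,v)\neq(3,1)$, so $n+v\geq5$. For the same reason no hinge has a common neighbor in $\Gamma$ on the cycle. Thus $U\cap C(p)=F\cup p\neq U$, and $U$ is large.

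Take a compact right-angled hyperbolic $(n+v)$-gon with one side for each vertex of the cycle, in cyclic order, and one further side between the two sides of each hinge. Make the first $n$ sides mirrors. The resulting orbifold has fundamental group $W_{U\setminus F}$, and its boundary subgroups are the conjugates of the groups $W_p$. Its boundary is non-empty, so its group is virtually free. Now $W_U=W_F\times W_{U\setminus F}$, and by \eqref{star} the incident edge groups are the conjugates of the groups $W_{U\cap C(p)}=W_F\times W_p$.
\end{proof}

\begin{lem}\label{rigid}
The group of an inseparable large block does not split over a two-ended subgroup relative to its incident edge groups. A large block that is not a polygon is rigid.
\end{lem}

\begin{proof}
Such a splitting would refine $T$ to a tree in which the group fixes no point, contrary to Lemma \ref{elliptic}. Large blocks are not two-ended, and blocks other than polygons are inseparable by Proposition \ref{flexible}. So it remains to show that a hanging block $U$ is a polygon.

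The group $W_U$ acts properly on the universal cover $X\subseteq\mathbb H^2$ of the orbifold. Let $F$ be the set of vertices of $U$ adjacent in $\Gamma$ to all others in $U$. The kernel of the action is finite and normal, so it dies under each retraction onto the infinite dihedral group of a non-adjacent pair in $U$. Hence the group of any clique in $U\setminus F$ acts faithfully. As $\mathbb Z_2^3$ cannot act faithfully on $\mathbb H^2$, the set $U\setminus F$ contains no triangle of $\Gamma$.

Let $s\in U\setminus F$ have $r$ neighbors in $U\setminus F$ in the graph $\Gamma$, and lie in $v$ hinges contained in $U$. Its fixed set $\ell\subseteq X$ is a point or a geodesic interval. The $r$ neighbors generate a free product of $r$ copies of $\mathbb Z_2$ that acts properly on $\ell$. So $r\leq2$, and $r\leq1$ unless $\ell$ is a line. Each of the $v$ hinges preserves a boundary line of $X$, on which $\ell$ must end. By Lemma \ref{comm} these lines lie in distinct orbits. So $v\leq2$, and $r+v>2$ is possible only for $(r,v)=(1,2)$. In that case the neighbor $t$ fixes both ends of the segment $\ell$, so $t$ or $st$ acts trivially, a contradiction.

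Thus $H-F$ has valence at most $2$, where $H$ is the torso. It has at least three vertices, and by Lemma \ref{torso}(c) it is connected and has no separating vertex. So it is a cycle.
\end{proof}

\subsection{Edges}

By \eqref{star}, the pairs $(U,Y_p)$ with $U$ large and $p\subseteq U$ represent each orbit of edges of $T_c$ exactly once. Their endpoints are the chosen representatives of the vertex orbits, and their stabilizers are $W_U\cap W_{C(p)}=W_{U\cap C(p)}$. We have proved the following.

\begin{thm}\label{general}
Let $\Gamma$ satisfy Standing Assumption \ref{SA1}. The cylinder vertices of $\Lambda_c$ are the hinges $p$, with groups $W_{C(p)}$. The non-cylinder vertices are the large blocks $U$, with groups $W_U$. Such a vertex is hanging and virtually free if $U$ is a polygon, and rigid otherwise. There is one edge, with group $W_{U\cap C(p)}$, for each inclusion $p\subseteq U$, and all edge maps are inclusions. \qed
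\end{thm}

\section{JSJ trees of cylinders of two-dimensional RACGs}\label{dimtwo}

\begin{Assump}\label{SA2}
The graph $\Gamma$ is triangle-free and connected, has no separating vertex or edge, has a cut, and is not a cycle.
\end{Assump}

This implies Standing Assumption \ref{SA1}, and centers now have at most one vertex. A \emph{cut collection} in the sense of \cite{Edl} is either a \emph{cut pair}, meaning a cut with two vertices, or a \emph{cut triple}, meaning a cut with three vertices whose poles are not a cut pair. Every cut contains a cut collection with the same poles. By Lemma \ref{crossing}(b), two cuts that cross are cut collections with the same center. So ``uncrossed'' has the same meaning here as in \cite{Edl}, and the hinges are the pairs of poles of the uncrossed cut collections.

A vertex is \emph{essential} if its valence is at least $3$. Any other vertex has two neighbors, and these form a cut that separates it from all remaining vertices. Hence hinges, and inseparable sets with at least four elements, consist of essential vertices. The same holds for uncrossed cut collections, since the poles of a cut triple do not cut off its center.

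\subsection{Non-cylinder vertices}

\begin{lem}\label{types}
A block is large if and only if it is not two-ended. Each large block is of exactly one of the following types:
\begin{enumerate}[label=(\roman*)]
\item a polygon with empty center;
\item a polygon of length at least $4$ whose center is one vertex;
\item an inseparable block with at least four vertices.
\end{enumerate}
\end{lem}

\begin{proof}
If $U$ is not large, it contains a single hinge $p$ and lies in $C(p)$. Then $H-p$ has no edges. It is connected, because $p$ does not separate $U$. So $|U\setminus p|\leq1$, and $U$ is two-ended. The converse is clear. The list of types follows from Proposition \ref{flexible}, since a torso with three vertices is a triangle by Lemma \ref{torso}(c).
\end{proof}

The conditions of \cite{Edl}, for a set $A\subseteq S$ and a set $B$ of essential vertices, are as follows. See Remark \ref{corrections} for the reading of (A*).
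\begin{itemize}[leftmargin=1.4cm]
\item[(A1)] Removing any two vertices of $A$ disconnects the topological graph $|\Gamma|$. Equivalently, they span an edge or form a cut pair.
\item[(A2)] Whenever a subdivided $K_4$ in $\Gamma$ contains at least three vertices of $A$, one of its six branches contains $A$.
\item[(A3)] $A$ is maximal subject to (A1) and (A2).
\item[(A*)] $A$ is the union of a class of crossed cut triples, for the equivalence relation generated by crossing.
\item[(B1)] No cut consisting of essential vertices separates $B$.
\item[(B2)] $B$ is maximal subject to (B1).
\item[(B3)] $|B|\geq4$.
\end{itemize}

\begin{prop}\label{dictionary}
Large blocks of types \textup{(i)} and \textup{(ii)} lie in no set $C(p)$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item those of type \textup{(i)} are the sets that satisfy \textup{(A1)--(A3)}, generate an infinite group and lie in no $C(p)$;
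\item those of type \textup{(ii)} are the sets satisfying \textup{(A*)};
\item those of type \textup{(iii)} are the sets satisfying \textup{(B1)--(B3)}.
\end{enumerate}
\end{prop}

\begin{proof}
If a large polygon $U$ lay in $C(p)$, then $W_U$ would fix the path in $T_c$ from $U$ to $Y_p$. This is impossible, as the edges at $U$ have two-ended stabilizers by Lemma \ref{hanging}.

(a) Every set satisfying (A1) lies in a block. Indeed, a cut that separates it crosses a cut pair, and so is itself crossed.

Let $U$ be of type (i), with cycle $u_1,\dots,u_n$. By Lemma \ref{hanging} the labels at $U$ are its hinges. Any two vertices of $U$ thus form an edge of $\Gamma$, a label or a diagonal, which gives (A1). As $U$ is a block, no larger set satisfies (A1). For (A2), let $R_i$ consist of $u_i$, $u_{i+1}$ and the components of $\Gamma-U$ attached to this pair. These sets cover $\Gamma$. No pair of vertices separates the four corners of a subdivided $K_4$. So the corners do not all lie in $U$. One of them lies in some $R_i\setminus U$, and then all lie in $R_i$. If the subdivided $K_4$ contains three vertices of $U$, one of its branches leaves $R_i$ and returns, and so passes through all of $U$.

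Conversely, let $A$ be as in (a), and let $U\supseteq A$ be a block. It lies in no $C(p)$, so it is large. If it is of type (i), then $A=U$ by (A3). Otherwise $|U|\geq4$, and no pair separates $U$ by Proposition \ref{flexible}. Then the torso $H$ is $3$-connected, and every cut pair in $A$ is uncrossed. So $A$ is a clique of $H$. It contains a hinge, as $W_A$ is infinite, but it is not a hinge. Hence it contains a triangle of $H$. By Menger's theorem, this triangle and a fourth vertex are the corners of a subdivided $K_4$ in $H$. By Lemma \ref{torso}(a),(b) we can replace its hinges by paths through distinct components of $\Gamma-U$. This gives a subdivided $K_4$ in $\Gamma$ with three corners in $A$, contrary to (A2).

(b) Let $U$ be of type (ii), with center $\{c\}$ and cycle $u_1,\dots,u_n$. The cuts separating $U$ are the triples $\{c\}\cup d$ with $d$ a diagonal, and their union is $U$. A cut crossing one of them separates $U$, so it is again one of them. They form a single class, because the diagonal $u_{i-1}u_{i+1}$ crosses every diagonal at $u_i$, including $u_iu_{i+2}$. Conversely, since crossing is symmetric, a crossed cut triple $Z$ lies in a block $U$. A triple crossing $Z$ separates $U$. So $U$ is of type (ii), and $Z$ belongs to its class.

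(c) Blocks of type (iii) consist of essential vertices and satisfy (B1) and (B3). As no block contains another, it suffices to show that every $B$ satisfying (B1) and (B3) lies in such a block.

Suppose an uncrossed cut separates $B$. Its poles are essential, so by (B1) it has a non-essential center. That center is adjacent only to the poles, so the poles alone separate $B$, contrary to (B1). Thus $B$ lies in a block $U$, which is large by (B3). If $U$ is of type (i), take four vertices of $B$ in cyclic order. The first and third separate the other two, contrary to (B1). If $U$ is of type (ii), all edges of its cycle are hinges, so all its vertices are essential. Then $B$ contains a diagonal, and a cut inside $U$ separates this diagonal, again contrary to (B1).
\end{proof}

\subsection{Two-ended edge groups}

\begin{prop}\label{edges}
All edge groups of $\Lambda_c$ are two-ended if and only if
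\begin{itemize}[leftmargin=1.4cm]
\item[\textup{(E)}] no hinge $p$ has two distinct common neighbors joined by a path in $\Gamma-p$.
\end{itemize}
\end{prop}

\begin{proof}
An edge group $W_{U\cap C(p)}$ fails to be two-ended exactly when $U$ contains two common neighbors of $p$. In that case (E) fails, because $p$ does not separate $U$.

If (E) fails for $p$, take a shortest path in $\Gamma-p$ between distinct common neighbors $c,c'$. Its interior avoids $C(p)$. A cut separating the square $p\cup\{c,c'\}$ would have to separate $c$ from $c'$. It would then contain $p$, lie in $C(p)$ and miss the path, which is absurd. So the square lies in a block, and this block is large by Lemma \ref{types}.
\end{proof}

\begin{thm}\label{twodim}
Let $\Gamma$ satisfy Standing Assumption \ref{SA2}. Then $\Lambda_c$ has exactly the following vertices.
\begin{itemize}
\item A cylinder vertex with group $W_{C(p)}$ for each pair $p$ of poles of an uncrossed cut collection. This group is two-ended, virtually $\mathbb Z^2$, or the product of $D_\infty$ and a virtually non-abelian free group.
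\item A hanging vertex with virtually free group $W_A$ for each set $A$ that satisfies \textup{(A1)--(A3)} or \textup{(A*)}, generates an infinite group and lies in no $C(p)$.
\item A vertex with group $W_B$ for each set $B$ satisfying \textup{(B1)--(B3)}. This group does not split over a two-ended subgroup relative to its incident edge groups. The vertex is rigid, unless $B$ consists of a vertex and three neighbors that pairwise form hinges, in which case it is hanging.
\end{itemize}
The cylinder vertex of $p$ is joined to a non-cylinder vertex with group $W_U$ if and only if $U$ contains a cut collection with poles $p$. The edge group is $W_{U\cap C(p)}$. All edge groups are two-ended if and only if \textup{(E)} holds, and then the cylinder vertices correspond bijectively to the uncrossed cut collections.
\end{thm}

\begin{proof}
Combine Theorem \ref{general}, Lemma \ref{types} and Propositions \ref{dictionary} and \ref{edges} with the following observations. If $p$ has $k$ common neighbors, then $W_{C(p)}$ is the product of $D_\infty$ and a free product of $k$ copies of $\mathbb Z_2$; the three cases are $k\leq1$, $k=2$ and $k\geq3$. A block of type (iii) is a polygon exactly when it is one of length $3$ whose center is one vertex, which is the stated exception. By Lemma \ref{torso}(b), a block containing $p$ contains a cut, and hence a cut collection, with poles $p$. Finally, under (E) a hinge that is not a cut pair has only one common neighbor, so every hinge is the pair of poles of exactly one cut collection.
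\end{proof}

\begin{rem}\label{corrections}
Standing Assumption \ref{SA2} together with (E) is the hypothesis of \cite[Theorem 3.29]{Edl}. Our conclusion departs from the wording there in two places. To see that both changes are needed, let $\Gamma_n$ be the wheel with $n$ spokes and with every rim edge subdivided.
\begin{enumerate}
\item Condition (A*) is phrased in \cite{Edl} in terms of maximal collections of \emph{pairwise} crossing triples. In $\Gamma_5$ such a collection has two members and reaches only four spoke ends, whereas the hanging block consists of the hub and all five. One therefore has to allow chains of crossings.
\item In \cite{Edl} every set satisfying (B1)--(B3) is called rigid. In $\Gamma_3$ the hub and the three spoke ends satisfy these conditions. Their group has no relative splitting, but it is hanging by Lemma \ref{hanging}, the orbifold being a hexagon with three mirrors. If rigid is taken to mean universally elliptic, as in \cite{GL17}, no exception is needed.
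\end{enumerate}
\end{rem}

\end{document}
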